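\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}

\title{A short elementary proof that abelian\\
direct product difference sets are classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low and Schmidt proved that every abelian direct product difference set is
classical, and hence that every projective plane of order $n$ with an abelian
collineation group of order $n(n-1)$ is Desarguesian. Their proof uses prime
ideal factorization in cyclotomic fields and the prime power theorem of
Jungnickel and de Resmini. We derive the classification of the difference sets,
including the prime power theorem, from one group ring identity in little more
than a page, without ideal factorization or valuations.
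\end{abstract}

\section{Introduction}

Let $G=E\times H$ be an abelian group with $|E|=n$ and $|H|=n-1$. A subset
$D\subseteq G$ of size $n-1$ is a \emph{direct product difference set} (DPDS)
of order $n$ if the quotients $d_1d_2^{-1}$ of distinct elements of $D$ cover
each element of $G\setminus(E\cup H)$ exactly once and cover nothing else. Two
such sets are \emph{equivalent} if a group isomorphism followed by a translation
takes one to the other. The \emph{classical} example is
\[
\{(x,x):x\in\F_q^*\}\subseteq(\F_q,+)\times\F_q^* .
\]
We give a short proof of the following theorem.

\begin{theorem}[Low and Schmidt {\cite[Theorem 2]{LS}}]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] Every DPDS in an abelian group is equivalent to the classical example
for some prime power $q$.
\item[(b)] Every projective plane of order $n$ with an abelian collineation group
of order $n(n-1)$ is Desarguesian.
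\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The reduction of (b) to (a) is due to Dembowski and Piper \cite{DP} and Ganley
\cite{Ga}. Pott \cite{Po} proved (a) for prime $n$. Jungnickel and de Resmini
\cite{JR} proved that $n=p^a$ is a prime power and that $E$ is elementary
abelian, and they conjectured (b).

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{LS}. It starts from the theorem of \cite{JR} and from the arithmetic of a
prime $\mathfrak P$ over $p$ in the cyclotomic ring $\Z[\zeta_{p(n-1)}]$: unique
factorization of ideals, the ramification index and the residue field. It selects
a nontrivial character of $H$ by Fourier inversion on $H$ (Lemma~4 there). It
proves a ``kernel dichotomy'' by computing with character sums modulo powers of
$\mathfrak P$ up to $\mathfrak P^{a(p-1)+2}$ (Lemma~5). Finally it reconstructs
the field from a sum of reciprocals of character sums (Theorem~6).

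\paragraph{What is new.}
The contribution of this note is the proof. Two observations remove the machinery
just described.
\begin{enumerate}
\item We replace the usual equation $DD^{(-1)}=n+G-E-H$ by an asymmetric
factorization \eqref{AB} whose right side does not involve $H$. It gives the
prime power theorem in one paragraph. It also lets us divide in $\C[H]$ itself,
which gives the exact formula \eqref{recip}. So we need no complex characters of
$H$, no ring $\Z[\zeta_{p(n-1)}]$, and no separate treatment of the trivial
character or of $n=2$.
\item To reduce \eqref{recip} to characteristic $p$, one must know that its
denominators do not become zero. This is what the valuation estimates in
\cite{LS} are for. We observe that at a suitable argument $z$ the doubtful
denominators do not occur in \eqref{recip} at all. Reducing the formula at that
$z$ then shows that there are none. Thus one formula does the work of both the
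kernel dichotomy and the reconstruction.
\end{enumerate}
The proof of (a) uses only linear algebra over $\F_p$, orthogonality of additive
characters, the minimal polynomial of a $p$th root of unity, and Maschke's
theorem. To deduce (b) we quote the Dembowski--Piper classification, as
\cite{LS} does.

\paragraph{Credit.}
Recovering the field from a sum of reciprocals in characteristic $p$, and grouping
terms by the cosets of a kernel, are ideas of Low and Schmidt. Taking a $p$th
power in the group ring and then counting terms, as in Step~1 below, is the method
of \cite{BJS,JR}.

\section{A criterion for a field}

Part (a) is a restatement of the following theorem, as we check in
Section~\ref{deduce}.

\begin{theorem}\label{field}
Let $(F,+)$ be a finite abelian group. Suppose that $F^*=F\setminus\{0\}$ is an
abelian group under a second operation, written as multiplication, and put
$0x=x0=0$. If $x\mapsto x-tx$ is a permutation of $F$ for every
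$t\in F^*\setminus\{1\}$, then $F$ is a field.
\end{theorem}

\begin{proof}
We must prove the distributive law. Let $n=|F|$. In the integral group ring of
$(F,+)\times F^*$, write the group element $(u,t)$ as $X^u[t]$, so that
$X^uX^v=X^{u+v}$ and $[s][t]=[st]$. Put
\[
A=\sum_{x\in F^*}(X^x-1)[x^{-1}],\qquad
B=\sum_{y\in F^*}X^{-y}[y],\qquad
N=\sum_{u\in F}X^u .
\]
The coefficient of $[t]$ in $AB$ comes from the terms with $y=tx$. It equals
\[
\sum_{x\in F^*}(X^x-1)X^{-(tx)}=\sum_{x\in F}X^{x-tx}-\sum_{x\in F}X^{-(tx)},
\]
which is $N-N=0$ for $t\ne1$, and $n-N$ for $t=1$. Thus
\begin{equation}\label{AB}
AB=n-N .
\end{equation}

\medskip\noindent\emph{Step 1: $(F,+)$ is elementary abelian.}
Let $p$ be a prime dividing $n$, and write $p\cdot x$ for the sum of $p$ copies
of $x$. Since $(X^x-1)N=0$, we have $AN=0$. So \eqref{AB} gives
$A^pB=nA^{p-1}\equiv0\pmod p$. Also
$A^p\equiv\sum_{x\in F^*}(X^{p\cdot x}-1)[x^{-p}]\pmod p$. Taking the
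coefficient of $[t]$ in $A^pB$, we get
\[
\sum_{x\in F^*}X^{p\cdot x-tx^p}\equiv\sum_{x\in F^*}X^{-(tx^p)}
=\sum_{u\ne0}X^u\pmod p ,
\]
where the equality holds because $p$ is prime to $|F^*|=n-1$. So all $n-1$
nonzero elements of $F$ occur among the $n-1$ exponents on the left, and none of
these exponents is $0$. Hence $p\cdot x\ne tx^p$ for all $x,t\in F^*$. As $t$
varies, $tx^p$ runs through $F^*$. Therefore $p\cdot x=0$, and $(F,+)$ is a
vector space over $\F_p$. Let $\Lambda$ be its dual space.

\medskip\noindent\emph{Step 2: a formula for $[z]$.}
Let $\zeta=e^{2\pi i/p}$, and consider the group rings
$R=\Z[\zeta][F^*]\subseteq\C[F^*]$. For $j\in\F_p=\{0,\dots,p-1\}$ put
\[
\langle j\rangle=\frac{\zeta^j-1}{\zeta-1}=1+\zeta+\dots+\zeta^{j-1},
\]
so that $\langle0\rangle=0$. For $\lambda\in\Lambda$ define elements of $R$ by
\[
A_\lambda=\sum_{x\in F^*}\langle\lambda(x)\rangle[x^{-1}],\qquad
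B_\lambda=\sum_{y\in F^*}\zeta^{-\lambda(y)}[y].
\]
For $\lambda\ne0$, the substitution $X^u\mapsto\zeta^{\lambda(u)}$ sends $N$ to
$0$ and turns \eqref{AB} into $(\zeta-1)A_\lambda B_\lambda=n$. So $A_\lambda$
has the inverse $(\zeta-1)B_\lambda/n$ in $\C[F^*]$. The sum
$\sum_{\lambda\in\Lambda}\zeta^{\lambda(u)}$ is $n$ for $u=0$ and is $0$
otherwise. Hence, for every $z\in F^*$,
\begin{equation}\label{recip}
[z]=\frac1n\sum_{\lambda\in\Lambda}(\zeta^{\lambda(z)}-1)B_\lambda
=\sum_{\lambda:\ \lambda(z)\ne0}\frac{\langle\lambda(z)\rangle}{A_\lambda}.
\end{equation}

\medskip\noindent\emph{Step 3: setting $\zeta=1$.}
The minimal polynomial $1+T+\dots+T^{p-1}$ of $\zeta$ takes the value $p$ at
$T=1$. So $\zeta\mapsto1$ defines a ring homomorphism $R\to\F_p[F^*]$. It sends
$\langle j\rangle$ to $j$, and it sends $A_\lambda$ to
$\sum_{x\in F^*}\lambda(x)[x^{-1}]$, which is linear in $\lambda$ and is nonzero
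for $\lambda\ne0$. Since $p\nmid n-1$, the commutative ring $\F_p[F^*]$ is a
product of fields, by Maschke's theorem. Projecting to a suitable factor $k$, we
get a ring homomorphism $\rho:R\to k$ for which the $\F_p$-linear map
\[
\Lambda\to k,\qquad\lambda\mapsto a_\lambda:=\rho(A_\lambda)
\]
is not zero. Its kernel $V$ is a proper subspace of $\Lambda$, so
\[
V^\perp=\{z\in F:\lambda(z)=0\text{ for all }\lambda\in V\}\ne\{0\}.
\]

Let $0\ne z\in V^\perp$. If $\lambda(z)\ne0$, then $\lambda\notin V$. So every
denominator $A_\lambda$ in the last sum of \eqref{recip} has a nonzero image in
$k$. Clear these denominators to get an identity in $R$, apply $\rho$, and divide
again. After adding terms with numerator $0$, the result is
\begin{equation}\label{red}
\rho([z])=\sum_{\lambda\in\Lambda\setminus V}\frac{\lambda(z)}{a_\lambda}
\qquad(0\ne z\in V^\perp).
\end{equation}
The summand is constant on each coset of $V$, so the right side is $|V|$ times an
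element of $k$. The left side is nonzero, because $[z]$ is a unit. Hence
$p\nmid|V|$. This means that $V=\{0\}$ and $V^\perp=F$.

Now $\varphi(z)=\sum_{\lambda\ne0}\lambda(z)/a_\lambda$ defines an additive map
$F\to k$, and \eqref{red} says that $\varphi(z)=\rho([z])$ for all $z\ne0$. So
$\varphi$ is also multiplicative and has zero kernel. Therefore $F$ inherits the
distributive law from $k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{deduce}

\begin{proof}[Proof of (a)]
Write $E$ additively and $H$ multiplicatively. No two elements of $D$ agree in
either coordinate, so $D=\{(f(h),h):h\in H\}$ for an injection $f:H\to E$.
Translate $D$ so that the one value missed by $f$ is $0$. Put $F=E$, and use $f$
to identify $H$ with $F^*=F\setminus\{0\}$. This makes $F^*$ an abelian group,
and $D$ becomes
\[
\{(x,x):x\in F^*\}\subseteq(F,+)\times F^* .
\]
Let $t\in F^*\setminus\{1\}$. The quotient of $(x,x)$ by $(tx,tx)$ is
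$(x-tx,\,t^{-1})$. As $x$ runs through $F^*$, these quotients are distinct and
lie outside $H$. So $x\mapsto x-tx$ permutes $F^*$, and it fixes $0$. By
Theorem~\ref{field}, $F$ is a field, and $D$ is classical.
\end{proof}

The passage from (a) to (b) is standard. We quote one case of the classification
of quasiregular collineation groups of order greater than $(n^2+n+1)/2$; see
\cite[Theorem 4 and Corollary 4.9]{DP} or \cite[4.2.10]{De}.

\begin{quote}
\textbf{Dembowski--Piper.} Let $G$ be an abelian collineation group of order
$n(n-1)$ of a projective plane of order $n\ge4$. Then $G$ fixes two points $P,Q$,
the line $\ell=PQ$, and a second line $m$ through $P$. It acts regularly on the
set $\Omega$ of points outside $\ell\cup m$.
\end{quote}

\noindent
The rest is Ganley's correspondence \cite[Theorem 4.3]{Ga}. It is quoted in
\cite{LS}; we write it out for completeness.

\begin{proof}[Proof of (b)]
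The planes of orders $2$ and $3$ are unique, so let $n\ge4$. Identify $\Omega$
with $G$. The lines through $P$ cut $\Omega$ into a $G$-invariant partition with
parts of size $n$, that is, into the cosets of a subgroup $E$ of order $n$.
Likewise the lines through $Q$ give the cosets of a subgroup $H$ of order $n-1$.
Thus $G=E\times H$.

Let $L$ be one of the $n(n-1)$ lines through neither $P$ nor $Q$. The set
$D=L\cap\Omega$ has $n-1$ elements, and the quotients of its distinct elements
lie outside $E\cup H$. If $g\in G$ fixes $L$, then $D$ is a union of cosets of the
subgroup generated by $g$. So the order of $g$ divides $n-1$, whence $g\in H$,
and then $g=1$. Hence the images of $L$ under $G$ are distinct and are all the
lines through neither $P$ nor $Q$. Two of them share at most one point, so the
$(n-1)(n-2)=|G\setminus(E\cup H)|$ quotients are distinct. Therefore $D$ is a
DPDS.

By the proof of (a), we may take $\Omega=\{(y,x):y\in\F_n,\ x\in\F_n^*\}$ in such
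a way that the lines other than $\ell$ and $m$ meet $\Omega$ in the sets $x=c$
with $c\ne0$ and the sets $y=ax+b$ with $a,b\in\F_n$. Give the label $(b,0)$ to
the point where the line $y=b$ meets $m$. This labels the $n$ points of
$m\setminus\{P\}$. For $a\ne0$, the line $y=ax+b$ meets the line $y=b$ neither in
$\Omega$ nor at $Q$, so it passes through $(b,0)$. Thus deleting $\ell$ leaves
the affine plane over $\F_n$, and the plane is $\operatorname{PG}(2,n)$.
\end{proof}

\end{document}
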